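# Two dichotomies for the diameter of H-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the diameter of (P₄+P₁)-free graphs in linear time. This completes the classification of the graphs H for which Diameter is linear on H-free graphs, unless Orthogonal Vectors with N vectors in N dimensions can be solved in O(N²) time. We also classify, for every linear forest H, the problem of deciding whether an H-free graph has the largest diameter possible in its class. Under the Orthogonal Vectors conjecture, it has a truly subquadratic randomized algorithm exactly when H is neither P_{2s+1} nor 2P_s with s ≥ 2. For every other disconnected H our algorithm is deterministic and linear.

## 1. Introduction

Input graphs are connected and have n vertices and m edges. A graph is *H-free* if it has no induced copy of H. We write P_t for the path on t vertices and + for disjoint union. If H is a linear forest with k components, the largest diameter of an H-free graph is

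d_max(H) = |V(H)| + k − 3.

The problem *d_max-Diameter* asks whether a given H-free graph attains this value.

### Previous results

To our knowledge, the best previous results are those of Oostveen, Paulusma and van Leeuwen [8].

* Diameter is linear-time solvable if H is an induced subgraph of P₂+2P₁, P₃+P₁ or P₄. Conditional lower bounds, based on [1, 5, 6, 9], cover all other H except P₄+P₁ and four graphs containing 4P₁.
* d_max-Diameter is linear-time solvable if H = 2P₂+P₁ or H is an induced subgraph of P₂+3P₁, P₃+2P₁ or P₄+P₁. These are finitely many graphs, all with d_max ≤ 6.
* d_max-Diameter has a conditional quadratic lower bound for H = 2P₂ and for H = P_t with t ≥ 5 odd.

They made three conjectures about d_max-Diameter.

* **(C1)** The quadratic lower bound holds for all P_t with t ≥ 5.
* **(C2)** The problem is linear for every disconnected linear forest other than 2P₂.
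* **(C3)** In particular, it is linear for rP_t+sP₁ with r, s, t ≥ 1.

The lower bounds in [8] are stated under SETH, whose refutation has since been announced (see [2]). We use *Orthogonal Vectors* (OV) instead: given two families of N subsets of a d-element set, decide whether a set of the first family is disjoint from a set of the second. The OV conjecture, which remains open [2], excludes time N^{2−ε}·poly(d). For d = N, the best known algorithms use matrix multiplication [7], and no O(N²) algorithm is known.

### New results

**Theorem 1.** If H is an induced subgraph of P₄+P₁, the diameter of an H-free graph can be computed deterministically in O(n+m) time. For every other graph H, such an algorithm would solve OV with d = N in O(N²) time.

**Theorem 2.** Let H be a fixed linear forest with d_max(H) ≥ 3. (The other cases are trivial.)

1. If H is disconnected and not of the form 2P_s, then d_max-Diameter is solvable deterministically in O(n+m) time.
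2. If H = P_t with t even, it is solvable by a zero-error randomized algorithm in expected time O(m^{3/2} log n).
3. Otherwise H is P_{2s+1} or 2P_s with s ≥ 2, and an O(m^{2−ε}) algorithm would refute the OV conjecture.

Thus (C3) is true. Conjecture (C2) is true except for the graphs 2P_s with s ≥ 3, where it fails under the OV conjecture. For even t, contrary to what (C1) predicts, the problem is truly subquadratic in the input size. We also answer Open Question 1 of [8].

**Proposition 3.** One can decide in O(n+m) time whether a (2P₂+P₁)-free graph has diameter exactly 4.

The algorithms are the main contribution, and they are unconditional. The lower bounds use known constructions. The only new point there is that the construction for P_{2s+1} is already 2P_s-free.

## 2. Conventions

We use the word RAM with Θ(log n)-bit words. The *length* of a path is its number of edges. Two vertex sets *touch* if they intersect or are joined by an edge. One set is *complete* to another if all edges between them are present.

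A breadth-first search (BFS) from a vertex or set gives levels L₀, L₁, …. The *predecessors* of v ∈ L_i are its neighbours in L_{i−1}. A path is *forward* if each step increases the level by one.

In Sections 3 and 4, put D = d_max(H). Every induced path then has length at most D. Call x, y a *far pair*, and each of them a *far vertex*, if d(x,y) = D. For such a pair define

I_i = {v : d(x,v) = i and d(v,y) = D−i}.

Every induced x–y path is a shortest path. Hence **I_i separates x from y for 0 < i < D**.

Our algorithms produce candidate vertices and check each by BFS, so they give no false positives. In analysing them we may therefore assume that a far pair exists. A run on a wrong guess is abandoned if one of its steps is undefined.

## 3. Two paths of different lengths

**Theorem 4.** Let a > b ≥ 1 and D = a+b−1. In a (P_a+P_b)-free graph, a far pair can be found, if one exists, in O(D³(n+m)) time.

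This implies Theorem 2(1). Let P_b be a smallest component of H. Join the other components into one path P_a, with one new vertex between consecutive components. Then H is an induced subgraph of P_a+P_b, and the two forests have the same d_max. Moreover a > b unless H = 2P_b.

We repeatedly use the following consequence of (P_a+P_b)-freeness.

> (∗) A connected set containing two vertices at distance at least a−1 touches every induced P_b.

Fix a far pair x, y, and put S = I_b and S′ = I_{a−1}. Let X and Y⁺ be the components of G−S containing x and y, respectively. Let X⁺ and Y be the components of G−S′ containing x and y, respectively. Then X ⊆ X⁺ and Y ⊆ Y⁺. Exchanging x and y exchanges S with S′, X with Y, and X⁺ with Y⁺.

**Lemma 5.**

1. I_{b−1} is complete to S, and I_a is complete to S′.
2. Neither G[X⁺] nor G[Y⁺] contains an induced P_a. So both have diameter at most a−2.
3. If a ≥ b+2, then S′ ⊆ Y⁺ and V(G) = X⁺ ∪ Y⁺.

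*Proof.* (1) Let v ∈ I_{b−1} and s ∈ S. A shortest x–v path is a P_b, and a shortest s–y path is a P_a. By their distances from x, they can touch only through the edge vs. The second assertion is symmetric.

(2) The first b vertices of a shortest x–y path lie in X, so they do not touch Y⁺. The argument for X⁺ is symmetric.

(3) Since b < a−1, we have S′ ⊆ Y⁺ and S ⊆ X⁺. If v ∉ Y⁺, a shortest path from v to S avoids Y⁺ and hence S′. So v ∈ X⁺. ∎

### 3.1 Finding a vertex of S ∪ S′

Run BFS from any vertex u. Its last level L_e satisfies e ≥ D/2 ≥ b. Choose a forward path q₀ = u, q₁, …, q_e such that q = q_{e−b+1} has as few predecessors as possible. A backward pass over the levels finds one in linear time.

**Lemma 6.** This path meets X ∪ S ∪ S′ ∪ Y.

*Proof.* Suppose not. Since u ∉ X, we have d(u,S) = d(u,x) − b ≤ e−b. Similarly d(u,S′) ≤ e−b. Let A and A′ be the sets of vertices of S and S′, respectively, that are nearest to u.

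For s ∈ A and s′ ∈ A′, take the union of Y with shortest paths from u to s and to s′. This set is connected and contains s and y. By (∗) it touches the path q_{e−b+1}, …, q_e. That path does not touch Y. Comparing levels, one of s, s′ must be a predecessor of q.

This holds for every pair s, s′. By symmetry we may assume that all vertices of A are predecessors of q. Then A ⊆ L_{e−b} and x ∈ L_e.

By Lemma 5(1), any v ∈ I_{b−1} lies in L_{e−b+1} on a forward path to x. Its predecessor set is exactly A, because its neighbours lie in X ∪ S and all vertices of X have level greater than e−b. By minimality, the predecessor set of q is also A. So q_{e−b} ∈ S, a contradiction. ∎

For each q_i, compute a shortest path from q_i to a vertex farthest from it. If q_i ∈ X, then d(q_i,y) ≥ a−1. By Lemma 5(2) the new path leaves X⁺, so it meets S′. The case q_i ∈ Y is symmetric.

We thus obtain at most (D+1)² vertices, one of which lies in S ∪ S′. We try them all. By symmetry, it remains to find a far vertex in O(D(n+m)) time **given w ∈ S′**.

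### 3.2 The case a = b+1

If b = 1, any two nonadjacent vertices form a far pair. So let b ≥ 2. Now S = S′, X = X⁺ and Y = Y⁺.

By Lemma 5(2), every vertex of X is within distance b−1 of x in G[X]. So the vertices of X with a neighbour in S are exactly those of I_{b−1}, and they are complete to S. The set C_x = X ∖ I_{b−1} is connected, through shortest paths to x. Hence it is a component of G−N[w], with N(C_x) = I_{b−1}. Likewise C_y = Y ∖ I_{b+1} is a component, with N(C_y) = I_{b+1}.

Call a component C of G−N[w] *selected* if both of the following hold:

* C contains a vertex at distance at least b from w;
* |N(C)| < |N(C′)| for every other component C′ with N(C) ∩ N(C′) ≠ ∅.

Any component other than C_x with a neighbour in I_{b−1} contains a vertex of S. Its neighbourhood therefore contains I_{b−1} ∪ I_{b+1}. So C_x is selected, and similarly C_y. Their neighbourhoods do not touch.

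Conversely, let C, C′ be selected components whose neighbourhoods do not touch. Take z ∈ C and z′ ∈ C′ at distance at least b from w. Then d(z,z′) ≥ (b−1) + 2 + (b−1) = D.

To find the selected components, record for each vertex of N(w) its two adjacent components with smallest neighbourhoods. Selected components have pairwise disjoint neighbourhoods. For each selected C, scan the edges incident with N(C) and count the other selected neighbourhoods that they reach. This finds a non-touching pair in O(n+m) time in total.

### 3.3 The case a ≥ b+2

Run BFS from w. Choose z ∈ L_{a−1} with the fewest predecessors; note that x ∈ L_{a−1}. Take a forward path q₀ = w, …, q_{a−1} = z, and let τ consist of its last b vertices.

**Lemma 7.** The component Z of G−N[τ] containing w satisfies y ∈ Z ⊆ Y⁺.

*Proof.* The vertices of τ have level at least a−b ≥ 2, so Z exists. It suffices to show τ ⊆ X⁺. Indeed, τ then does not touch the connected set Y ∪ {w}, so y ∈ Z. By (∗), Z avoids S, so Z ⊆ Y⁺.

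By Lemma 5 we have w ∈ Y⁺, hence z ∉ Y⁺, and hence z ∈ X⁺. Suppose τ ⊄ X⁺. Then τ meets S′. By Lemma 5(1), all vertices of S′ have level at most 2. It follows that

a = b+2, b ≥ 2, q₂ ∈ S′, and q₃, …, q_{a−1} ∈ X⁺.

Every vertex of X⁺ is now within distance b of x in G[X⁺]. As q₃ has a neighbour in S′ = I_{b+1}, we get q₃ ∈ S. Lemma 5(1) also shows that I_{b−1} ⊆ L₂ and that all vertices of S have level at most 3.

If b = 2, then z = q₃. Its predecessors include q₂ and all of I₁. Every predecessor of x is within distance 4 of y, so it lies in I₁. This contradicts the choice of z.

If b ≥ 3, take a shortest x–q₄ path R in G[X⁺]. It has length at most b. The vertex q₄ has level 4, so it does not touch I_{b−1}. Any neighbour of q₃ within distance b−1 of x belongs to I_{b−1}. Thus d(x,q₄) = b, and q₄ is the only neighbour of q₃ on R. Appending q₃ to R gives an induced P_a in X⁺, contradicting Lemma 5(2). ∎

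**Lemma 8.** Given a connected set Z with y ∈ Z ⊆ Y⁺, we can compute N(Z) ∖ S in linear time.

*Proof.* Run BFS from Z. We have L₁ ⊆ Y⁺ ∪ S, and x has level at least b+1. For every s ∈ L₁ ∩ S, the set Z ∪ {s} touches every induced P_b, by (∗).

If L_{b+2} ≠ ∅, a forward path through levels 3, …, b+2 therefore shows that L₁ ∩ S = ∅.

Otherwise, let Q be the set of vertices of L₂ that have a forward path to L_{b+1}. Every s ∈ L₁ ∩ S is complete to Q. A forward path from Z to x ∈ L_{b+1} meets S at level 1, so its next vertex lies in Q ∩ X. No vertex of Y⁺ is adjacent to that vertex. Hence L₁ ∖ S consists exactly of the vertices of L₁ that are not complete to Q. ∎

Start with the set of Lemma 7 and repeatedly add N(Z) ∖ S. By Lemma 5(2), after a−2 rounds Z = Y⁺. Choose a vertex at distance at least b+1 from Y⁺; the vertex x is one. The chosen vertex has distance at least b from S, and hence at least b+a−1 = D from y. This proves Theorem 4. ∎

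## 4. Even paths

Let G be P_{2r+2}-free, where r ≥ 2 and D = 2r. The main step is the following.

**Theorem 9.** There is a deterministic O(r(n+m)) algorithm that, given a vertex v within distance r−1 of some far vertex, returns a far vertex.

*Proof of Theorem 2(2) from Theorem 9.* Maintain a set A containing all far vertices, initially V(G). While A ≠ ∅, do the following.

1. Choose (z,z′) ∈ A² uniformly at random. If d(z,z′) = 2r, answer yes.
2. By a fixed rule, choose equal or adjacent vertices c, c′ on a shortest z–z′ path such that d(z,c) ≤ r−1 and d(z′,c′) ≤ r−1.
3. Run the algorithm of Theorem 9 on c and on c′. If either output is far, answer yes.
4. Otherwise delete from A all vertices within distance r−1 of c or c′. By Theorem 9, none of them is far.

If A becomes empty, answer no.

There are M = 2m+n possible labels (c,c′). With probability at least 1/2, the sampled pair has a label shared by at least |A|²/(2M) pairs. Both members of each such pair are deleted, so at least |A|/√(2M) vertices are deleted.

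Each iteration thus multiplies the expected size of A by at most 1 − 1/√(8M). The probability of still running after k iterations is at most n·exp(−k/√(8M)). The expected number of iterations is O(√m log n), and each takes O(rm) time. ∎

We now prove Theorem 9. Fix a far vertex x with d(x,v) ≤ r−1, and a shortest x–v path R. For a far pair x, y, put S = I_r, and let X and Y be the components of G−S containing x and y. **Choose y so that |X| is maximum.**

We have R ⊆ X and N[R−v] ⊆ X. Every s ∈ S has neighbours in both X and Y. An induced path from s into X can be joined to a shortest s–y path and remains induced. The same holds with the sides exchanged. Hence:

> (†) Every induced path that starts at s ∈ S and otherwise lies in X, or otherwise lies in Y, has length at most r.

### 4.1 Growing the set X

**Lemma 10.** Let K be a connected set containing v. If some vertex z has d(z,K) ≥ r+1, then K ⊆ X.

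*Proof.* Otherwise K contains some s ∈ S. By (†), z ∉ X ∪ Y.

Suppose first that d(z,S) ≥ r. Then x, z is a far pair. Every shortest x–z path has its middle vertex in S. So the middle layer S_z of this pair is contained in S. By the choice of y, the component of x in G−S_z is X. But K avoids S_z, since d(z,K) > r. Hence K ⊆ X, a contradiction.

So d(z,S) ≤ r−1. A shortest path from z to S avoids X and does not touch K. Thus it does not touch K ∪ R. Extend it through Y to a neighbour of s, and let p be the first vertex of the extended path that touches K ∪ R.

Then p ∈ Y, and p has a neighbour in K. So d(z,p) ≥ r and d(p,x) ≥ r+1. Join an induced z–p path within this initial segment to an induced p–x path in K ∪ R ∪ {p}. The result is an induced path of length at least 2r+1, a contradiction. ∎

We shall compute N(K) ∖ S in linear time for any connected K with v ∈ K ⊆ X. This proves Theorem 9. Indeed, starting from K = {v} and repeatedly adding N(K) ∖ S gives K = X after at most 2r rounds. Return any vertex at distance at least r+1 from X; the vertex y is one. The returned vertex has distance at least r from S, and hence at least 2r from x.

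Run BFS from K, so that L₁ ⊆ X ∪ S. If L_{r+2} ≠ ∅, Lemma 10 applied to K ∪ L₁ gives L₁ ⊆ X, and we are done.

From now on assume L_{r+2} = ∅. Then y ∈ L_{r+1}. Applying Lemma 10 to K ∪ {s} gives:

> (‡) Every s ∈ S ∩ L₁ has a forward path to every vertex of L_{r+1}.

No vertex of X ∩ L₁ has a forward path to y, so (‡) characterizes S ∩ L₁. Testing it directly would be too slow. We replace it by a local test.

### 4.2 The test

Define disjoint *classes* in each level, from level r+1 down to level 2. The classes of level r+1 are its singletons.

For p ∈ L_i with 2 ≤ i ≤ r, let σ(p) be the set of classes of level i+1 in which p has a neighbour. For each class μ of level i+1, choose p ∈ L_i with μ ∈ σ(p) and |σ(p)| maximum. The *parent* of μ is

{p′ ∈ L_i : σ(p′) = σ(p)}.

The classes of level i are the distinct parents. They need not cover L_i. Write σ(ν) for the common value of σ on a class ν. The lists σ(p) have total size O(m), so partition refinement computes all classes in linear time.

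**Lemma 11.** A vertex of L₁ belongs to S if and only if it has a neighbour in every class of level 2.

This condition can be checked for all of L₁ in linear time. So Lemma 11 completes the proof of Theorem 9. We first record two properties of the classes.

A *chain* is a sequence of classes ν_i, …, ν_{r+1}, indexed by level, with ν_{k+1} ∈ σ(ν_k). Every vertex of ν_i starts a forward path along the chain.

**Escape property.** *Let q_i, …, q_{r+1} be a forward path, indexed by level, and let ν_i be a class of level i not containing q_i. There is a chain from ν_i such that q_k has no neighbour in ν_{k+1} for i ≤ k ≤ r.*

If q_k ∉ ν_k, the maximal choice defining ν_k gives σ(ν_k) ⊄ σ(q_k). Choose ν_{k+1} ∈ σ(ν_k) ∖ σ(q_k). Then q_{k+1} ∉ ν_{k+1}, and we can continue. In particular, the chain does not end at q_{r+1}.

**Detour property.** *Let q₁, …, q_k be a forward path from L₁, with 2 ≤ k ≤ r. Let ν be a class of level k in which q_{k−1} has no neighbour, and suppose σ(ν) ∩ σ(q_k) ≠ ∅. Then q₁, …, q_k extends to an induced path that ends in L_{r+1} and is not forward. Its new vertices lie in classes on chains from ν.*

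Take u ∈ ν and a chain from a class in σ(ν) ∩ σ(q_k). Following this chain from q_k and from u gives forward paths Q and Q′ with the same last vertex. Since q_k ∉ ν, the escape property applies to Q and ν. Let Q″ be a forward path from u along the resulting chain.

Consider the connected graph induced by q₁, …, q_k and Q ∪ Q′ ∪ Q″. No forward path from q₁ in this graph enters Q″. It cannot enter at u, which is not adjacent to q_{k−1}. It cannot enter later, by the escape property and because Q and Q′ use the same classes after level k.

So a shortest path in this graph from q₁ to the end of Q″ is not forward. It necessarily begins with q₁, …, q_k, which proves the property.

### 4.3 Proof of Lemma 11

Call {y} and its iterated parents the *ancestors* of y. Each of their vertices has a forward path to y. A vertex of L₁ with a neighbour in the level-2 ancestor is within distance r of y, and so lies in S. This proves one direction.

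For the other, fix s ∈ S ∩ L₁. Call a class *reached* if a forward path from s ends in it. We show that every class is reached. Otherwise choose an unreached class β of the largest possible level j. By (‡), 2 ≤ j ≤ r.

The level-(j+1) ancestor of y is reached. So there is a forward path

ρ₁ = s, ρ₂, …, ρ_{r+1} = y

in which ρ_i belongs to an ancestor of y for every i > j. All its vertices except s lie in Y.

By (†), a shortest x–s path in R ∪ K ∪ {s} has length r. Joining these two paths gives a shortest x–y path P = p₀, …, p_{2r}, with p_{r+i−1} = ρ_i. Put P⁻ = {p₀, …, p_{r−1}}.

Since R−v has no neighbour in S, we have p_{r−1} ∈ K. Consequently p_{r−1−k} has level at most k.

**Claim A.** *Let Π be an induced path in levels at least 2 that touches P and ends in L_{r+1} ∖ {y}. Let u ∈ L_i be its last vertex touching P. Then u is adjacent to ρ_{i−1}, and Π is forward from u onwards.*

The choice of u gives u ∉ P. Let ℓ be the length of Π from u onwards. Then ℓ ≥ r+1−i, with equality exactly when this part is forward.

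Let p_f and p_g be the first and last neighbours of u on P. As P is shortest, g ≤ f+2. Following P from either end to the first neighbour of u encountered, and then following Π, gives an induced path. Therefore

f ≤ 2r−1−ℓ ≤ r+i−2 and g ≥ ℓ+1 ≥ r+2−i.

Every neighbour of u has level at least i−1. If it lies on P, its index is therefore at least r+i−2 or at most r−i.

* If f ≥ r+i−2, then f = r+i−2 and ℓ = r+1−i, as required.
* If f ≤ r−i, then g = r+2−i and ℓ = r+1−i. Since g > r−i, we need g ≥ r+i−2. Thus i = 2 and p_g = ρ₁.

This proves Claim A.

Let 𝓑 be the set of classes on chains from β, including β.

**Claim B.** *No vertex of a class in 𝓑 touches P⁻.*

Suppose that u does, where u ∈ ν ∈ 𝓑 has level i ≥ j. It does not touch p_{r−1} ∈ K, so d(x,u) ≤ r−1 and u ∈ X.

We have ρ_i ∉ ν. Otherwise either u = y, or σ(u) = σ(ρ_i) contains an ancestor of y. Both would give d(u,y) < r.

Follow from u a chain given by the escape property for ρ_i, …, ρ_{r+1}. In Claim A, the last vertex of this path touching P can only be u. So u is adjacent to ρ_{i−1}. Since u ∈ X, this forces i = 2. Then ν = β and β is reached, a contradiction.

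**Claim C.** *For j ≤ k ≤ r+1, the vertex ρ_{k−1} has no neighbour in any level-k class of 𝓑.*

This holds for k = j because β is unreached. Suppose it holds for k but fails for k+1. Then some level-k class ν ∈ 𝓑 has σ(ν) ∩ σ(ρ_k) ≠ ∅.

The detour property extends ρ₁, …, ρ_k to an induced path of length at least r+1. Its vertices other than s lie in Y or in classes of 𝓑. By Claim B they do not touch P⁻. Prepending P⁻ gives an induced path of length at least 2r+1, a contradiction.

**Conclusion.** Claim C gives {y} ∉ 𝓑. It also implies that no vertex of a class in 𝓑 touches P. Otherwise, follow a chain from that vertex and apply Claim A.

The set σ(β) is nonempty, and its classes are reached. So there is a forward path q₁ = s, …, q_j with σ(q_j) ∩ σ(β) ≠ ∅. Since β is unreached, q_{j−1} has no neighbour in β.

Apply the detour property and delete s from the resulting path. The remaining path touches P, because q₂ is adjacent to s. Its last vertex touching P is one of q₂, …, q_j, and it is not forward from that vertex onwards. This contradicts Claim A. ∎

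## 5. The diameter of (P₄+P₁)-free graphs

Here d_max = 4. Diameter at most 1 is trivial to recognize, and Theorem 4 recognizes diameter 4. It remains to decide whether two vertices have disjoint closed neighbourhoods. Call such a pair *distant*.

For every vertex p, the graph G−N[p] is P₄-free. We use the theorem of Corneil, Perl and Stewart [4] that a *cotree* of a P₄-free graph can be computed in linear time. We may take it to be a rooted binary tree whose leaves are the vertices and whose internal nodes are marked "join" or "union". Two vertices are adjacent exactly when their lowest common ancestor is a join.

Suppose that each vertex of an h-vertex P₄-free graph carries a bit vector. Given the cotree, O(h) vector operations compute, for every vertex, the OR of its neighbours' vectors. First compute the OR of every subtree. Then pass values down, adding the sibling's OR at each join. We call this a *cotree pass*.

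**Lemma 12.** Given the adjacency matrix of an h-vertex (P₄+P₁)-free graph J, not necessarily connected, all distant pairs can be listed in O(h²) time.

*Proof.* Assume h ≥ 2. Store vertex sets as packed bit vectors, so that a union takes O(h/log h) time. Maintain sets M(v), initially N[v], and a set W, initially V(J). While W ≠ ∅, do the following.

1. Choose p ∈ V(J) minimizing |N[p] ∩ W|. If the minimum exceeds |W|/2, report that there is no distant pair and stop.
2. For each v ∈ N[p], add N[p] to M(v).
3. Put Z = W ∖ N[p]. For each v ∉ N[p], add the union of the sets N[z], z ∈ N(v) ∩ Z, to M(v).
4. Replace W by W ∩ N[p].

The early exit is correct, because any two closed neighbourhoods then intersect inside W.

Every vertex put into M(v) is within distance 2 of v. Conversely, let v and v′ have a common neighbour z, and consider the round in which z ∈ Z. If both lie in N[p], step 2 records the pair. Otherwise step 3 does. So at the end, v and v′ are distant exactly when v ∉ M(v′) and v′ ∉ M(v).

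For step 3, split V(J) ∖ N[p] into O(h/|Z|) groups of at most |Z| vertices. Each group together with Z induces a P₄-free graph. Build its cotree in O(|Z|²) time. Perform a cotree pass with vector N[z] at each z ∈ Z and zero elsewhere.

A round thus costs O(h|W| + h²/log h). Since |W| at least halves in each round, the total is O(h²). ∎

Choose a vertex u of minimum degree δ, so that δn ≤ 2m. Put B = N(u) and C = V(G) ∖ N[u]. A BFS handles the pairs containing u, and no pair inside B is distant.

**Pairs in B × C.** Build the cotree of G[C]. For each b ∈ B, a cotree pass with single bits finds all c ∈ C that share a neighbour in C with b. This costs O(m+δn) in total.

Next split C into O(n/δ) blocks of at most δ vertices. Apply Lemma 12 to the graph induced by B and each block. Including the construction of the matrices, this costs O(m + (n/δ)δ²) = O(m). A pair (b,c) is distant in G exactly when it is distant in its block graph and has no common neighbour in C.

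**Pairs inside C.** One more BFS suffices, by the following lemma.

**Lemma 13.** Let z ∈ C have the fewest neighbours in B. If C contains a distant pair x, y, then z is distant from x or from y.

*Proof.* Connected P₄-free graphs have diameter at most 2. So x and y lie in different components of G[C].

We use an observation from [8]. If p ∈ B has both a neighbour and a non-neighbour in one component of G[C], then p is complete to all other components. Indeed, there is an induced path u, p, c, c′ with c, c′ in that component, and every vertex must touch this path.

Suppose z is distant from neither x nor y. If z lies in the component of x, it shares a neighbour in B with y, and this neighbour is not adjacent to x. By the choice of z, some p ∈ B is then adjacent to x but not to z. The observation makes p adjacent to y, a contradiction. The component of y is symmetric.

So z lies in a third component. The same counting gives p, q ∈ B ∖ N(z) with p adjacent to x and q adjacent to y. If pq is an edge, then x, p, q, y is an induced P₄. Otherwise x, p, u, q is one. In either case z does not touch it, a contradiction. ∎

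This proves the algorithmic part of Theorem 1.

## 6. Lower bounds

Take an OV instance 𝒜, ℬ on a ground set U. Add one new element to all sets of 𝒜 and another to all sets of ℬ. Now only sets from different families can be disjoint. Let F be the bipartite incidence graph of sets and elements.

Making U a clique in F gives the split graph F₁ of Roditty and Vassilevska Williams [9]. It has diameter 3 if there is a disjoint pair, and at most 2 otherwise.

*Proof of Theorem 2(3).* As in [8], attach a pendant path of length s−2 to every set vertex of F₁. The new graph has size O(Nd+d²). Its diameter is 2s−1 exactly when there is a disjoint pair.

Deleting the clique U leaves components with s−1 vertices. So every P_s meets U, and the graph is 2P_s-free. It is therefore also P_{2s+1}-free. Both forests have d_max = 2s−1. ∎

*Proof of the lower bound in Theorem 1.* Suppose H has no induced cycle, claw, 2P₂ or 4P₁. Then H is a path on at most four vertices together with isolated vertices, and it has independence number at most 3. So H is an induced subgraph of P₄+P₁.

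It thus suffices to avoid each of these obstructions by an O(N²)-time construction, where d = N.

* **2P₂ and induced cycles of length at least 4.** Use F₁.
* **4P₁** (see [3, 8]). In F₁, also make 𝒜 and ℬ cliques. The vertices are covered by three cliques, and the diameter is still 3 exactly when there is a disjoint pair.
* **The triangle** (compare [1]). Add to F a vertex complete to U. This bipartite graph has diameter 4 exactly when there is a disjoint pair.

For **the claw**, we adapt the binary-tree construction of Evald and Dahlgaard [6]. Pad with repeated sets and unused elements so that both families and U have size 2^k = O(N). We may assume that the first sets of the two families intersect, since otherwise the answer is known.

For each set Z, take a complete binary tree of depth k with root t_Z and leaves indexed by U. For each element e, take two such trees with a common root, one with leaves indexed by 𝒜 and one by ℬ. Whenever e ∈ Z, identify leaf e of the tree of Z with leaf Z of the trees of e. Keep the component containing the vertices t_Z.

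Intersecting sets Z, Z′ have d(t_Z,t_{Z′}) ≤ 4k. The graph is layered, with the roots for 𝒜 in layer 0 and those for ℬ in layer 4k. A path of length 4k between these two layers exhibits a common element. So disjoint sets have roots at distance greater than 4k.

The vertices t_Z are pairwise within distance 12k, and every vertex is within distance 3k of one of them. So the diameter is at most p = 18k. Attach a pendant path of length p to each t_Z and take the line graph. It is claw-free, and it has size O(N²) because all degrees are bounded.

In the line graph, the last edges of two pendant paths have distance 2p−1+d(t_Z,t_{Z′}). Any pair involving an edge outside the pendant paths has distance at most 2p. Hence the diameter exceeds 2p−1+4k exactly when there is a disjoint pair. ∎

## 7. Proof of Proposition 3

Here d_max = 5, and Theorem 2(1) recognizes diameter 5. It suffices to find a vertex of eccentricity at least 4 if one exists. We test the following O(1) candidates, whenever they exist:

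* a vertex u of minimum degree;
* a vertex z of minimum degree among those at distance at least 3 from u;
* for every vertex c of one shortest u–z path, a vertex of minimum degree in N(u) ∖ N(c), and one in N(z) ∖ N(c).

Suppose d(x,y) ≥ 4. Put A = N(x) and B = N(y). Let A\* and B\* be the sets of vertices complete to A and to B, respectively.

For a ∈ A and b ∈ B, the edges xa and yb induce a 2P₂, which every vertex must touch. Therefore V(G) = A ∪ A\* ∪ B ∪ B\*. A vertex of A\* with degree at most deg(x) has neighbourhood exactly A, so its distance from y is at least 4. The symmetric statement holds for B\*.

If u fails the test, we may therefore assume u ∈ A. Then d(u,y) ≥ 3, so z exists and deg(z) ≤ deg(y). Also z ∉ A ∪ A\*. If z fails too, then z ∈ B.

There are no edges between A and B, so the chosen u–z path contains a vertex c ∉ A ∪ B. Suppose c ∈ A\*; the case c ∈ B\* is symmetric. The set N(u) ∖ N(c) contains x and avoids A ∪ B. It also avoids B\*, since d(u,z) ≥ 3. Its minimum-degree vertex thus lies in A\* and has degree at most deg(x). That vertex passes the test. ∎

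We leave open whether the bound in Theorem 2(2) can be made linear or deterministic.
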